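\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hmargin=30mm, vmargin=30mm]{geometry}
\usepackage[colorlinks, linkcolor={red},citecolor={blue}]{hyperref}

\newtheorem*{thm}{Main Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{thm1}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\Cb}{\mathbf{C}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\rad}{\mathfrak{r}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Closed sets of real roots]{A counting proof of the structure theorem for closed sets of real roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Caprace and Marquis on closed sets of real roots in Kac--Moody root systems, by counting roots modulo $6$. The proof also bounds the nilpotency class of the nilpotent part in terms of the number of simple roots alone.
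\end{abstract}

\maketitle

\section{Introduction}

Consider the Kac--Moody algebra
$$\g(A)=\h\oplus\bigoplus_{\alpha\in\Delta}\g_{\alpha}$$
of a generalised Cartan matrix $A$, indexed by a finite set $I$ and not necessarily symmetrisable (see \cite{Kac}). Write $\Delta^{re}\subseteq\Delta$ for its set of \emph{real roots}, and $\alpha^{\vee}\in\h$ for the \emph{coroot} of $\alpha\in\Delta^{re}$.

A set of roots $\Psi$ is called \emph{closed} if $(\Psi+\Psi)\cap\Delta\subseteq\Psi$. For closed sets consisting of real roots, Caprace and Marquis \cite{CM18} determined the structure of the Lie algebra generated by $\g_{\Psi}:=\bigoplus_{\alpha\in\Psi}\g_{\alpha}$. This note gives a direct proof of their result, which we state with one addition, the explicit bound in (2).

\begin{thm}
Split a closed set $\Psi\subseteq\Delta^{re}$ into $\Psi_s:=\Psi\cap-\Psi$ and $\Psi_n:=\Psi\setminus\Psi_s$, and put
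$$\h_s:=\sum_{\gamma\in\Psi_s}\Cb\gamma^{\vee},\qquad \g_s:=\h_s\oplus\g_{\Psi_s},\qquad \g_n:=\g_{\Psi_n}.$$
The subalgebra $\g$ of $\g(A)$ generated by $\g_{\Psi}$ has the following structure.
\begin{enumerate}
\item
$\g=\h_s\oplus\g_{\Psi}$ is the semidirect product of the subalgebra $\g_s$ and the ideal $\g_n$.
\item
$\g_n$ is nilpotent, of class at most $6^{|I|}$, and contains every nilpotent ideal of $\g$.
\item
$\g_s$ is finite-dimensional and semisimple. It has $\h_s$ as a Cartan subalgebra, and $\Psi_s$ as the corresponding set of roots.
\end{enumerate}
\end{thm}

The difficult point is the nilpotency of $\g_n$, which may have infinite dimension. The proof in \cite{CM18}, the only earlier one we know of, has two stages. First, the geometry of the Davis complex is used to show that each finite subset of $\Psi_n$ is conjugate under the Weyl group into an inversion set $\Delta(w)=\{\alpha\in\Delta \mid \alpha>0,\ w\alpha<0\}$. One then applies Caprace's theorem \cite{Cap07}, conjectured by Billig and Pianzola \cite{BP95}, that the nilpotency class of $\g_{\Delta(w)}$ is bounded in terms of $A$. That theorem is proved by reduction to the affine case, using Ramsey's theorem, the Niblo--Reeves bound on families of pairwise intersecting walls, and criteria for a configuration of walls to be affine. The finiteness of $\Psi_s$ is obtained separately in \cite{CM18}, from results of Deodhar and H\'ee on reflection groups.

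None of these tools is needed below. We only use the basic properties of real roots listed in \S\ref{subsection:KM}, and textbook facts on finite-dimensional Lie algebras. If $Q$ is the root lattice, we show that the successive degrees of a nonzero iterated bracket of root vectors in $\g_n$ are pairwise distinct in the finite group $Q/6Q$, and that the elements of $\Psi_s$ are pairwise distinct there too. Inversion sets are closed sets of positive real roots, so Caprace's theorem follows as a special case, with a bound that does not depend on the entries of $A$. We have not tried to optimise this bound; sharp bounds for inversion sets are given in \cite{KMS04} for several families of matrices.

Some ingredients of the argument are not new. Lemmas~\ref{lemma:sign} and~\ref{lemma:three} are known facts on pairs of roots, and Lemma~\ref{lemma:ideal} is a formal observation from \cite{CM18}; all three are proved here. Encoding brackets by sequences of partial sums of roots is the starting point of \cite{Cap07}, where it is also noted that in affine type their length can be bounded by projecting to a finite root system. Reduction modulo $6Q$, a device familiar from Minkowski's work on lattices, takes the place of that projection. Finally, shortening a sum of roots by merging two terms with negative pairing, as we do in Lemma~\ref{lemma:key}, is classical for finite root systems (see \cite[VI, \S 1]{Bourbaki}), and is used for symmetrisable Kac--Moody algebras in the proof of \cite[Theorem~3.1]{Dou26}.

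\section{Preliminaries}

\subsection{Kac--Moody algebras}\label{subsection:KM}
We follow the conventions of \cite{Kac}.

Denote by $\alpha_i\in\h^*$ and $\alpha_i^{\vee}\in\h$ ($i\in I$) the {\bf simple roots} and {\bf simple coroots}. The {\bf root lattice} $Q:=\bigoplus_{i\in I}\Zb\alpha_i$ contains $\Delta=-\Delta$. The {\bf height} $\height$ of $\sum_i n_i\alpha_i$, or of $\sum_i n_i\alpha_i^{\vee}$, is $\sum_i n_i$. The {\bf Weyl group} $\Wc$ acts on $\h^*$ and on $\h$, and preserves the pairing $\la\cdot,\cdot\ra$ between them. A {\bf real root} is a root of the form $\alpha=w\alpha_i$ with $w\in\Wc$ and $i\in I$. It has a well-defined {\bf coroot} $\alpha^{\vee}:=w\alpha_i^{\vee}$, and its {\bf reflection} $r_{\alpha}\in\Wc$ acts by
$$r_{\alpha}\lambda=\lambda-\la\lambda,\alpha^{\vee}\ra\alpha\quad(\lambda\in\h^*),\qquad r_{\alpha}h=h-\la\alpha,h\ra\alpha^{\vee}\quad(h\in\h).$$
The map $\alpha\mapsto\alpha^{\vee}$ is $\Wc$-equivariant; in particular, $(-\alpha)^{\vee}=-\alpha^{\vee}$.

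Every $\alpha\in\Delta^{re}$ has the following properties (see \cite[\S 5.1]{Kac}, in particular Proposition~5.1(a)--(c)).
\begin{enumerate}[label=(R\arabic*)]
\item
$\la Q,\alpha^{\vee}\ra\subseteq\Zb$ and $\la\alpha,\alpha^{\vee}\ra=2$. The heights of $\alpha$ and $\alpha^{\vee}$ are nonzero integers of the same sign.
\item
$2\alpha\notin\Delta$. If $\beta\in\Delta\setminus\{-\alpha\}$ and $\la\beta,\alpha^{\vee}\ra<0$, then $\alpha+\beta\in\Delta$.
\item
$\dim\g_{\alpha}=1$ and $[\g_{\alpha},\g_{-\alpha}]=\Cb\alpha^{\vee}$, so that $\s_{\alpha}:=\g_{-\alpha}\oplus\Cb\alpha^{\vee}\oplus\g_{\alpha}$ is a subalgebra isomorphic to $\mathfrak{sl}_2(\Cb)$.
\end{enumerate}

\subsection{Pairs of real roots}
The first lemma, for which see also \cite[Chapter~5]{MP95}, allows us to work without an invariant bilinear form.

\begin{lem}\label{lemma:sign}
For $\alpha,\beta\in\Delta^{re}$, the integers $m:=\la\alpha,\beta^{\vee}\ra$ and $n:=\la\beta,\alpha^{\vee}\ra$ are both positive, both zero or both negative.
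\end{lem}
\begin{proof}
The real root $r_{\alpha}\beta=\beta-n\alpha$ has coroot $r_{\alpha}\beta^{\vee}=\beta^{\vee}-m\alpha^{\vee}$. Hence $n=0$ implies $m=0$, and the converse holds by symmetry.

Acting by $\Wc$, we may assume that $\beta$ is simple. Replacing $\alpha$ with $-\alpha$ negates both $m$ and $n$, so we may also assume that $\height(\alpha)$ and $\height(\alpha^{\vee})$ are positive. By (R1) applied to $r_{\alpha}\beta$, the integers $1-n\height(\alpha)$ and $1-m\height(\alpha^{\vee})$ have the same sign. The first is positive exactly when $n\leq 0$, and the second exactly when $m\leq 0$.
\end{proof}

The next inequality can also be read off from the description of root strings in \cite[Proposition~1]{BP95}, and is used for inversion sets in \cite{Cap07}.

\begin{lem}\label{lemma:three}
If $\Phi\subseteq\Delta^{re}$ is closed, then $\la\alpha,\beta^{\vee}\ra\geq-3$ for all $\alpha,\beta\in\Phi$.
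\end{lem}
\begin{proof}
Suppose that $\la\alpha,\beta^{\vee}\ra\leq-4$. Then $\alpha\neq-\beta$, and $\alpha\neq-2\beta$ by (R2). Two applications of (R2) and closedness give $\alpha+\beta\in\Phi$ and then $\gamma:=\alpha+2\beta\in\Phi$. In particular, $\gamma$ is real. As $\la\beta,\alpha^{\vee}\ra\leq-1$ by Lemma~\ref{lemma:sign}, we have
$$\la\gamma,\alpha^{\vee}\ra=2+2\la\beta,\alpha^{\vee}\ra\leq 0\qquad\textrm{and}\qquad\la\gamma,\beta^{\vee}\ra=\la\alpha,\beta^{\vee}\ra+4\leq 0.$$
Lemma~\ref{lemma:sign} now yields $2=\la\gamma,\gamma^{\vee}\ra=\la\alpha,\gamma^{\vee}\ra+2\la\beta,\gamma^{\vee}\ra\leq 0$, which is absurd.
\end{proof}

\section{Closed sets without opposite roots}

The following lemma is the main step of the proof.

\begin{lem}\label{lemma:key}
Let $\Phi\subseteq\Delta^{re}$ be closed, with $\Phi\cap-\Phi=\varnothing$. Let $\beta,\gamma\in\Phi$ be such that $\delta:=\gamma-\beta$ is a sum of one or more elements of $\Phi$, repetitions being allowed. Then $\delta\notin 6Q$.
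\end{lem}
\begin{proof}
Suppose that $\delta\in 6Q$. For every $\eta\in\Phi$, the integer $\la\delta,\eta^{\vee}\ra$ is then a multiple of $6$, so Lemma~\ref{lemma:three} gives
\begin{equation}\label{eqn:jump}
\la\delta,\eta^{\vee}\ra>0\quad\implies\quad\la\gamma,\eta^{\vee}\ra=\la\delta,\eta^{\vee}\ra+\la\beta,\eta^{\vee}\ra\geq 6-3=3.\tag{$*$}
\end{equation}

Write $\delta=\eta_1+\dots+\eta_k$ with $\eta_1,\dots,\eta_k\in\Phi$ and with $k\geq 1$ as small as possible. Then $\la\eta_i,\eta_j^{\vee}\ra\geq 0$ for all $i,j$. Indeed, a negative pairing would force $i\neq j$, and since $\eta_i\neq-\eta_j$, we would have $\eta_i+\eta_j\in\Phi$ by (R2), so that the sum could be shortened.

It follows that $\la\delta,\eta_j^{\vee}\ra\geq\la\eta_j,\eta_j^{\vee}\ra>0$ for each $j$. Thus $\la\gamma,\eta_j^{\vee}\ra>0$ by \eqref{eqn:jump}, and $\la\eta_j,\gamma^{\vee}\ra>0$ by Lemma~\ref{lemma:sign}. Summing over $j$, we get $\la\delta,\gamma^{\vee}\ra>0$. Now \eqref{eqn:jump} with $\eta=\gamma$ gives $2=\la\gamma,\gamma^{\vee}\ra\geq 3$, a contradiction.
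\end{proof}

\begin{prop}\label{prop:nilpotent}
Let $\Phi\subseteq\Delta^{re}$ be closed, with $\Phi\cap-\Phi=\varnothing$. Then $\g_{\Phi}$ is a nilpotent subalgebra of class at most $6^{|I|}$.
\end{prop}
\begin{proof}
The hypotheses ensure that $\g_{\Phi}$ is a subalgebra. The $m$-th term of its lower central series is spanned by the brackets
$$[\dots[[x_1,x_2],x_3],\dots,x_m]\qquad(x_j\in\g_{\beta_j},\ \beta_j\in\Phi).$$
If such a bracket is nonzero, then so are all its initial brackets, and their degrees $\gamma_j:=\beta_1+\dots+\beta_j$ ($1\leq j\leq m$) therefore belong to $\Phi$. For $i<j$, Lemma~\ref{lemma:key} shows that $\gamma_j-\gamma_i=\beta_{i+1}+\dots+\beta_j$ is not in $6Q$. Hence $m\leq|Q/6Q|=6^{|I|}$.
\end{proof}

\section{Symmetric closed sets}

\begin{lem}\label{lemma:finite}
Let $\Phi\subseteq\Delta^{re}$ be closed, with $\Phi=-\Phi$. Then $\Phi$ injects into $Q/6Q$, and is therefore finite.
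\end{lem}
\begin{proof}
Suppose that $\beta,\gamma\in\Phi$ are distinct and that $\delta:=\gamma-\beta\in 6Q$. The integer $\la\gamma,\beta^{\vee}\ra$ is congruent to $2$ modulo $6$, and is at least $-3$ by Lemma~\ref{lemma:three}, so it is positive. Applying (R2) and closedness to the roots $-\beta,\gamma\in\Phi$, we find that $\delta\in\Phi$. But then $\delta$ is real and $2=\la\delta,\delta^{\vee}\ra\in 6\Zb$, a contradiction.
\end{proof}

\section{Levi decomposition}

From now on, we fix a closed set $\Psi\subseteq\Delta^{re}$ and use the notation of the Main Theorem.

\begin{lem}\label{lemma:ideal}
If $\alpha\in\Psi$ and $\beta\in\Psi_n$ satisfy $\alpha+\beta\in\Delta\cup\{0\}$, then $\alpha+\beta\in\Psi_n$. Both $\Psi_n$ and $\Psi_s$ are closed.
\end{lem}
\begin{proof}
Since $-\beta\notin\Psi$, the sum $\gamma:=\alpha+\beta$ is nonzero, and so lies in $\Psi$. If $\Psi$ contained $-\gamma$, it would also contain the root $\alpha-\gamma=-\beta$. Hence $\gamma\in\Psi_n$. In particular, $\Psi_n$ is closed. So is $\Psi_s$, being the intersection of the closed sets $\Psi$ and $-\Psi$.
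\end{proof}

\begin{lem}\label{lemma:semisimple}
The space $\g_s$ is a finite-dimensional semisimple subalgebra (possibly zero) with Cartan subalgebra $\h_s$. Restriction to $\h_s$ is a bijection from $\Psi_s$ onto the set of roots of $(\g_s,\h_s)$.
\end{lem}
\begin{proof}
The set $\Psi_s=-\Psi_s$ is closed by Lemma~\ref{lemma:ideal}, hence finite by Lemma~\ref{lemma:finite}. By (R3), $\g_s=\sum_{\alpha\in\Psi_s}\s_{\alpha}$ is thus a finite-dimensional subalgebra, and $[\g_s,\g_s]=\g_s$.

Let $\rad$ be its solvable radical. It is preserved by every derivation of $\g_s$, in particular by $\ad\h$, so it is the sum of its intersections with $\h_s$ and with the $\g_{\alpha}$, $\alpha\in\Psi_s$. For each such $\alpha$ we have $\rad\cap\s_{\alpha}=0$, because $\s_{\alpha}$ is simple. Therefore $\rad\subseteq\h_s$ and $[\rad,\g_{\alpha}]\subseteq\rad\cap\g_{\alpha}=0$, so that $\rad$ is central. A finite-dimensional complex Lie algebra with central radical has semisimple derived algebra (see \cite[\S 19.1]{Hum78}). Hence $\g_s=[\g_s,\g_s]$ is semisimple.

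The subalgebra $\h_s$ acts diagonalisably on $\g_s$, and it is its own centraliser there since $\la\alpha,\alpha^{\vee}\ra\neq 0$ for all $\alpha\in\Psi_s$. It is thus a Cartan subalgebra, whose roots are the restrictions of the elements of $\Psi_s$. These restrictions are pairwise distinct, because the root spaces of a semisimple Lie algebra are one-dimensional.
\end{proof}

\begin{thm1}
Assertions {\rm (1)--(3)} of the Main Theorem hold for $\Psi$.
\end{thm1}
\begin{proof}
Lemma~\ref{lemma:semisimple} gives (3). By Lemma~\ref{lemma:ideal}, we have $[\g_s\oplus\g_n,\g_n]\subseteq\g_n$. Thus $\g_s\oplus\g_n=\h_s\oplus\g_{\Psi}$ is a subalgebra having $\g_n$ as an ideal. It is generated by $\g_{\Psi}$ in view of (R3), so it equals $\g$. This proves (1).

The set $\Psi_n$ is closed and disjoint from $-\Psi_n$, so $\g_n$ is nilpotent of class at most $6^{|I|}$ by Proposition~\ref{prop:nilpotent}. Since $\g/\g_n\cong\g_s$ has no nonzero nilpotent ideal, every nilpotent ideal of $\g$ lies in $\g_n$. This proves (2).
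\end{proof}

\end{document}
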